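\documentclass[reqno, 11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator*{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\numberwithin{equation}{section}

\title{On Broe's criterion for the Beilinson--Bloch conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective family over a smooth affine curve over a finite field, with generic fiber $X_K$ of dimension $n$. Broe's criterion derives the Beilinson--Bloch conjecture for $X_K$ in codimension $i$ from the conjectures of Tate and Beilinson for $X$ in codimension $i$. We give a short proof of the criterion, in every codimension, for cycles with $\Q_\ell$-coefficients. It avoids the decomposition theorem, the hard Lefschetz theorem and the weight filtration.

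Passing to rational coefficients takes one more step, which is not justified in the original proof. We supply it when $2i \le n$, when $i = n$, and when the hypotheses also hold in codimension $n-i$, among other cases. For $n/2 < i < n$ with no further hypothesis, we do not prove the rational statement, but show that it is equivalent to a case of a conjecture of Tate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The criterion}
Let $K$ be the function field of a smooth, projective, geometrically integral curve $C$ over $\F_q$, and let $\ell \nmid q$ be a prime. Write $\CH^i$ for Chow groups with rational coefficients, and $\CH^i(-)_{\Q_\ell}$ for their tensor products with $\Q_\ell$. For $Y$ smooth and projective over $K$, the homologically trivial cycles with these two kinds of coefficients form the spaces
\begin{align*}
\CH^i(Y)_0 &= \ker\big(\CH^i(Y) \to H^{2i}(Y_{\ol K}, \Q_\ell(i))\big), \\
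\CH^i(Y)_{0,\Q_\ell} &= \ker\big(\CH^i(Y)_{\Q_\ell} \to H^{2i}(Y_{\ol K}, \Q_\ell(i))\big).
\end{align*}
The function field version of the conjecture of Beilinson \cite{Bei87} and Bloch \cite{Blo84} is the equality
\begin{equation}\label{eqBB}
\dim_\Q \CH^i(Y)_0 = \ord_{s=i} L(H^{2i-1}(Y_{\ol K}, \Q_\ell), s),
\end{equation}
which we call $BB^i(Y)$. The two kernels are expected to carry the same information:
\begin{equation}\label{eqI}
\CH^i(Y)_{0,\Q_\ell} = \CH^i(Y)_0 \otimes_\Q \Q_\ell.
\end{equation}
In other words, cycle classes which are linearly independent over $\Q$ should remain so over $\Q_\ell$. This is Tate's conjecture $I^i(Y)$ \cite[Section 2]{Tat94}.

Building on work of Jannsen \cite[Theorem 12.16]{Jan90}, Broe gave a criterion for $BB^i(Y)$ in terms of a model of $Y$ over $C$ \cite[Theorem 1.1]{Bro25a}. The following theorem has exactly his hypotheses.

\begin{thm}[Theorem \ref{thmMain}]\label{thmMainIntro}
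Let $X \to C$ be flat, separated and of finite type, and let $i \in \Z$. Suppose that for some dense affine open $U \subset C$,
\begin{enumerate}[(i)]
\item $X_U$ is smooth and projective over $U$;
\item $\cl: \CH^i(X_U)_{\Q_\ell} \to H^{2i}(\ol X_U, \Q_\ell(i))^{G_{\F_q}}$ is bijective;
\item $\Frob_q$ is the identity on its generalized $1$-eigenspace in $H^{2i}(\ol X_U, \Q_\ell(i))$.
\end{enumerate}
Then
\[
\dim_{\Q_\ell} \CH^i(X_K)_{0,\Q_\ell} = \ord_{s=i} L(H^{2i-1}(X_{\ol K}, \Q_\ell), s).
\]
In particular, $BB^i(X_K)$ is equivalent to $I^i(X_K)$.
\end{thm}

The proof rests on two observations. First, shrinking $U$ is injective on $H^{2i}(\ol X_U, \Q_\ell(i))$, because inflation in group cohomology is injective in degrees zero and one. Thus $X_U$ and $X_K$ have the same Chow group in codimension $i$. Second, the sheaf defining the $L$-function has the same Euler factors as its Poincar\'e dual. The trace formula for the dual then expresses the $L$-function through the very group in which the homologically trivial cycles lie.

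\begin{rem}
The use of the Leray spectral sequence here goes back to \cite[Section 12]{Jan90}, and we follow \cite[Proposition 4.12]{Bro25a} in combining it with the trace formula. Broe's proof passes through a theorem on filtered Chow groups over a base of any dimension. It uses the decomposition theorem, semi-purity, Jannsen's weight filtration on $\ell$-adic homology, and an induction on the Leray filtration, and it appeals to hard Lefschetz again to treat the $L$-function. None of these occurs in the proof of Theorem \ref{thmMainIntro}. Beyond the basic formalism of \'etale cohomology, we need only the Weil conjectures and one preliminary lemma of \cite{Del80}, which is independent of the main theorem of that paper.
\end{rem}

\subsection{Rational coefficients}
Broe states the conclusion of his criterion as $BB^i(X_K)$. His proof assumes \eqref{eqI} at one point without justification, as we explain in Remark \ref{remGap}. If that step is granted, Theorem \ref{thmMainIntro} is his theorem in full. We prove the step in the following cases.

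\begin{thm}[Corollary \ref{corBB}]\label{thmBBIntro}
Keep the hypotheses of Theorem \ref{thmMainIntro}, and let $X_K$ have pure dimension $n$. Then $BB^i(X_K)$ holds under any one of the following conditions:
\begin{enumerate}[(a)]
\item $2i \le n$ or $i \ge n$;
\item hypotheses (ii) and (iii) also hold with $n-i$ in place of $i$;
\item $X_K$ satisfies the Tate conjecture in codimension $n-i$;
\item $X_{\ol K}$ satisfies the standard conjecture of Lefschetz type.
\end{enumerate}
\end{thm}

So if the hypotheses hold in all codimensions, then so does the Beilinson--Bloch conjecture. Case (a) includes divisors on any variety and all cycles on surfaces. Case (d) includes abelian varieties \cite[Theorem 2A11]{Kle68} and smooth complete intersections. This suffices for the uses of the criterion in \cite{Bro25a} for Geisser's theorem, Albanese kernels and powers of CM elliptic curves, and in \cite{Bro25b} for cubic hypersurfaces.

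\begin{rem}[What is not proved]
For $n/2 < i < n$, we do not obtain $BB^i(X_K)$ from (i)--(iii) alone, and to this extent we fall short of the statement of \cite[Theorem 1.1]{Bro25a}. By Theorem \ref{thmMainIntro}, any proof in that range must establish $I^i(X_K)$, which we do not know how to do. The preprint \cite{Sun26} announces the Tate conjecture in positive characteristic, which would give (c) in all cases. We have not verified it and do not use it.
\end{rem}

\subsection*{Structure of the paper}
Section \ref{secBackground} states the facts we use about sheaves on curves. Section \ref{secMain} proves Theorem \ref{thmMainIntro}. Section \ref{secRational} treats the passage to rational coefficients and proves Theorem \ref{thmBBIntro}.

\subsection*{Notation and conventions}
We fix algebraic closures $\ol \F_q \subset \ol K$, and write $G_{\F_q}$ and $G_K$ for the absolute Galois groups. A bar over an $\F_q$-scheme denotes base change to $\ol\F_q$. For a closed point $v \in C$, we put $q_v = q^{\deg v}$ and let $I_v$ be an inertia group at $v$. The elements $\Frob_q$ and $\Frob_v$ are geometric Frobenius elements, and $V^{\Frob_q \sim 1}$ is the generalized $1$-eigenspace of $\Frob_q$ on $V$. This is an exact functor of the finite-dimensional representation $V$.

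Only $X_U$ plays a role in the theorems. From now on we call it $X$, so that $f: X \to U$ is a smooth projective morphism to a dense affine open of $C$. Hypotheses (ii) and (iii) together say that
\begin{equation}\label{eqB}
\cl: \CH^i(X)_{\Q_\ell} \xrightarrow{\ \sim\ } H^{2i}(\ol X, \Q_\ell(i))^{\Frob_q \sim 1}.
\end{equation}
As in \cite{Bro25a}, we call this condition $B^i(X)$. We set
\[
\mc F = R^{2i-1} f_* \Q_\ell(i), \qquad \mc G = R^{2i} f_* \Q_\ell(i).
\]
By smooth and proper base change these sheaves are lisse, and their geometric stalks are the cohomology groups of the geometric fibers of $f$.

\section{Sheaves on affine curves}\label{secBackground}

Let $\mc E$ be a lisse $\Q_\ell$-sheaf on $U$, with geometric generic stalk $E$. The following facts are standard; see \cite[Chapters V and VI]{Mil80}.

\begin{prop}\label{propFormalism}
The cohomology of $\mc E$ has the following properties.
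\begin{enumerate}[(i)]
\item $H^r(\ol U, \mc E)$ vanishes for $r \ge 2$. For $r \le 1$ it is the continuous group cohomology $H^r(\pi_1(\ol U), E)$.
\item (Poincar\'e duality) There are $\Frob_q$-equivariant isomorphisms $H^r_c(\ol U, \mc E^\vee(1)) \cong H^{2-r}(\ol U, \mc E)^\vee$.
\item (Trace formula) The product $Z(U, \mc E, t) = \prod_{v \in U} \det(1 - t^{\deg v} \Frob_v \mid E)^{-1}$ over closed points satisfies
\[
Z(U, \mc E, t) = \prod_{r=0}^{2} \det(1 - t \Frob_q \mid H^r_c(\ol U, \mc E))^{(-1)^{r+1}}.
\]
\end{enumerate}
\end{prop}

We also need two results of Deligne. Absolute values are taken through a fixed isomorphism $\ol\Q_\ell \cong \C$.

\begin{prop}\label{propDeligne}
The following hold.
\begin{enumerate}[(i)]
\item For $Y$ smooth and projective over a field with $q'$ elements, the characteristic polynomial of Frobenius on $H^r(\ol Y, \Q_\ell)$ has integer coefficients, and its roots have absolute value $(q')^{r/2}$ \cite[Th\'eor\`eme (1.6)]{Del74}.
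\item Suppose that for every closed point $v \in U$, the eigenvalues of $\Frob_v$ on $E$ have absolute value $q_v^{w/2}$. Then for $v \in C - U$, the eigenvalues of $\Frob_v$ on $E^{I_v}$ have absolute value at most $q_v^{w/2}$ \cite[Lemme (1.8.1)]{Del80}.
\end{enumerate}
\end{prop}

\section{The criterion with $\ell$-adic coefficients}\label{secMain}

\subsection{Shrinking the base}
By Proposition \ref{propFormalism}(i), the Leray spectral sequence of $\ol X \to \ol U$ has only two columns. It therefore gives a $\Frob_q$-equivariant exact sequence
\begin{equation}\label{eqLeray}
0 \to H^1(\ol U, \mc F) \to H^{2i}(\ol X, \Q_\ell(i)) \xrightarrow{\ \rho\ } H^0(\ol U, \mc G) \to 0.
\end{equation}
The last group is the space of $\pi_1(\ol U)$-invariants in $H^{2i}(X_{\ol K}, \Q_\ell(i))$, and $\rho$ is restriction to $X_{\ol K}$.

\begin{lem}\label{lemChow}
If $B^i(X)$ holds, then the restriction $\CH^i(X) \to \CH^i(X_K)$ is an isomorphism.
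\end{lem}
\begin{proof}
It is surjective, since a cycle on $X_K$ extends to $X$ by taking closures. Let $z$ lie in the kernel. Spreading out a rational equivalence shows that $z$ vanishes on $X_{U'}$ for some dense open $U' \subseteq U$. As $\ol U$ is normal, $\pi_1(\ol{U'}) \to \pi_1(\ol U)$ is surjective, and inflation along a surjection is injective on $H^0$ and $H^1$. So the map from \eqref{eqLeray} to the same sequence over $U'$ is injective on the outer terms, and hence on the middle term. Thus $\cl(z) = 0$, and $z = 0$ by \eqref{eqB}.
\end{proof}

\subsection{The $L$-function}
Let $V = H^{2i-1}(X_{\ol K}, \Q_\ell(i))$ be the geometric generic stalk of $\mc F$, and put $t = q^{i-s}$. By definition,
\begin{equation}\label{eqEuler}
L(H^{2i-1}(X_{\ol K}, \Q_\ell), s) = \prod_{v \in C} \det(1 - t^{\deg v} \Frob_v \mid V^{I_v})^{-1}.
\end{equation}
This is a rational function of $t$ by the trace formula, and its order at $s = i$ is its order at $t = 1$.

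\begin{lem}\label{lemL}
We have $\ord\limits_{s=i} L(H^{2i-1}(X_{\ol K}, \Q_\ell), s) = \dim_{\Q_\ell} H^1(\ol U, \mc F)^{\Frob_q \sim 1}$.
\end{lem}
\begin{proof}
For $v \in U$, Proposition \ref{propDeligne}(i) shows that the eigenvalues $\alpha$ of $\Frob_v$ on $V$ have absolute value $q_v^{-1/2}$, and are permuted, with their multiplicities, by complex conjugation. By Proposition \ref{propDeligne}(ii), the finitely many factors of \eqref{eqEuler} with $v \notin U$ have no zero or pole at $t = 1$. We may therefore replace \eqref{eqEuler} by $Z(U, \mc F, t)$.

For $v \in U$, the eigenvalues of $\Frob_v$ on $V^\vee(1)$ are the numbers $(q_v \alpha)^{-1} = \ol\alpha$. So $\mc F$ and $\mc F^\vee(1)$ have the same Euler factors, and Proposition \ref{propFormalism} gives
\[
Z(U, \mc F, t) = Z(U, \mc F^\vee(1), t) = \frac{\det(1 - t \Frob_q^{-1} \mid H^1(\ol U, \mc F))}{\det(1 - t \Frob_q^{-1} \mid H^0(\ol U, \mc F))}.
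\]
A vector of $H^0(\ol U, \mc F) \subseteq V$ fixed by $\Frob_q$ is fixed by every $\Frob_v$, and so is zero, as $|\alpha| < 1$. Thus the denominator does not vanish at $t = 1$. The numerator vanishes there to the stated order.
\end{proof}

\begin{thm}\label{thmMain}
If $B^i(X)$ holds, then
\[
\dim_{\Q_\ell} \CH^i(X_K)_{0,\Q_\ell} = \ord_{s=i} L(H^{2i-1}(X_{\ol K}, \Q_\ell), s),
\]
and $BB^i(X_K)$ is equivalent to $I^i(X_K)$.
\end{thm}
\begin{proof}
Lemma \ref{lemChow} and \eqref{eqB} identify $\CH^i(X_K)_{\Q_\ell}$ with $H^{2i}(\ol X, \Q_\ell(i))^{\Frob_q \sim 1}$. Cycle classes commute with restriction, so the cycle class map of $X_K$ becomes $\rho$. By \eqref{eqLeray} its kernel is $H^1(\ol U, \mc F)^{\Frob_q \sim 1}$, and Lemma \ref{lemL} gives the formula. It follows that $BB^i(X_K)$ holds exactly when the subspace $\CH^i(X_K)_0 \otimes_\Q \Q_\ell$ of the finite-dimensional space $\CH^i(X_K)_{0,\Q_\ell}$ is the whole space.
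\end{proof}

\section{The criterion with rational coefficients}\label{secRational}

We first locate the step of the original proof which this section addresses.

\begin{rem}\label{remGap}
In \cite[Section 4.1]{Bro25a}, a filtration $M^\bullet$ on the $\Q$-vector space $\CH^i(X)$ is defined by pulling back the Leray filtration. The proof of Theorem 4.6 there begins by inferring from $B^i(X)$ that the graded pieces of $M^\bullet$, tensored with $\Q_\ell$, map isomorphically to those of $H^{2i}(\ol X, \Q_\ell(i))^{\Frob_q \sim 1}$. Since $M^0/M^1 = \CH^i(X_K)/\CH^i(X_K)_0$, injectivity in degree zero is precisely $I^i(X_K)$.

This inference requires the Leray filtration to be defined over $\Q$. For example, if $\lambda \in \Q_\ell - \Q$, the line $N = \Q_\ell \cdot (1, \lambda) \subset \Q_\ell^2$ pulls back to $M^1 = 0$ in $\Q^2$, and $(\Q^2/M^1) \otimes_\Q \Q_\ell \to \Q_\ell^2/N$ is not injective. The example concerns only the inference: $I^i(X_K)$ itself is expected to hold always.
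\end{rem}

Let $X_K$ have pure dimension $n$; this loses nothing, as one can treat each component separately. If $i < 0$ or $i > n$, then $\CH^i(X_K) = 0$ and $I^i(X_K)$ is trivial. So assume $0 \le i \le n$, and put
\[
W = H^{2i}(X_{\ol K}, \Q_\ell(i)), \qquad W' = H^{2n-2i}(X_{\ol K}, \Q_\ell(n-i)), \qquad \pi = \pi_1(\ol U).
\]
The cup product makes $W$ and $W'$ dual representations of $G_K$. This group acts through its quotient $\pi_1(U)$, in which $\pi$ is normal with quotient $G_{\F_q}$. Call an element of $W$ or $W'$ \emph{algebraic} if it is a $\Q_\ell$-linear combination of classes of cycles on $X_{\ol K}$. In this section only, we use two further theorems of Deligne.

\begin{prop}\label{propWeilII}
Let $h$ be the class of an ample divisor on $X_K$.
\begin{enumerate}[(i)]
\item $W$ is a semisimple representation of $\pi$ \cite[Corollaire (3.4.13)]{Del80}.
\item Cup product with $h^{|n-2i|}$ is a $G_K$-equivariant isomorphism $W \to W'$ if $2i \le n$, and $W' \to W$ if $2i \ge n$ \cite[Th\'eor\`eme (4.1.1)]{Del80}.
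\end{enumerate}
\end{prop}

The standard conjecture of Lefschetz type for $X_{\ol K}$ implies that the inverse of the isomorphism in (ii) is induced by an algebraic correspondence, and this is all we need from it. Part (i) of the next lemma is known (see \cite[Proposition 4.8]{Bro25a}), and part (ii) adapts the duality argument of \cite[Section 2]{Tat94}.

\begin{lem}\label{lemRational}
Assume $B^i(X)$.
\begin{enumerate}[(i)]
\item Every element of $W^{G_K}$ is algebraic.
\item If every element of $(W')^{G_K}$ is algebraic, then $I^i(X_K)$ holds.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eqB} and the surjectivity of $\rho$, the classes of cycles on $X_K$ span $(W^\pi)^{\Frob_q \sim 1}$. This space contains $W^{G_K}$, and those classes are $G_K$-invariant. Hence $W^{G_K} = (W^\pi)^{\Frob_q \sim 1}$, and (i) follows.

By Proposition \ref{propWeilII}(i), the sum of the nontrivial simple $\pi$-submodules of $W$ is a $G_K$-stable complement to $W^\pi$. The generalized eigenspace $(W^\pi)^{\Frob_q \sim 1}$ is in turn an equivariant direct summand of $W^\pi$. So there is a $G_K$-equivariant projection $W \to W^{G_K}$. Every linear form on $W^{G_K}$ thus extends to an invariant form on $W$, that is, to an element of $(W')^{G_K}$.

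Under the hypothesis of (ii), it follows that $z \in \CH^i(X_K)_{\Q_\ell}$ has class zero if and only if
\[
\deg(z_{\ol K} \cdot y) = 0 \quad \text{for all } y \in \CH^{n-i}(X_{\ol K}).
\]
These are linear equations in $z$ with rational coefficients. Their solution space $\CH^i(X_K)_{0,\Q_\ell}$ is therefore spanned by the rational solutions, which form $\CH^i(X_K)_0$.
\end{proof}

\begin{cor}\label{corBB}
If $B^i(X)$ holds, together with one of the conditions (a)--(d) of Theorem \ref{thmBBIntro}, then $BB^i(X_K)$ holds.
\end{cor}
\begin{proof}
By Theorem \ref{thmMain} and Lemma \ref{lemRational}(ii), it is enough to show that $(W')^{G_K}$ consists of algebraic elements. In case (c) this is assumed. In case (b) it is Lemma \ref{lemRational}(i) for $n-i$. If $i = n$, then $W'$ is spanned by the classes of the components of $X_{\ol K}$. Finally, if $2i \le n$, or in case (d), Proposition \ref{propWeilII}(ii) provides a $G_K$-equivariant isomorphism $W \to W'$ which takes algebraic elements to algebraic elements, and we conclude by Lemma \ref{lemRational}(i).
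\end{proof}

\begin{rem}
Jannsen's theorem \cite[Theorem 12.16]{Jan90} imposes conditions on the closed fibers of $f$. For our purposes a single fiber can replace (a)--(d). Assume $B^i(X)$, and suppose that the cycle class map is injective on $\CH^i(X_v)_{\Q_\ell}$ for one closed point $v \in U$. A section of $\mc G$ over $U$ is zero exactly when its stalk at $v$ is zero. So Lemma \ref{lemChow} identifies $\CH^i(X_K)_{0,\Q_\ell}$ with the kernel of $\CH^i(X)_{\Q_\ell} \to \CH^i(X_v)_{\Q_\ell}$. This map is defined over $\Q$, so $I^i(X_K)$ and $BB^i(X_K)$ hold.
\end{rem}

\end{document}
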